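\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The sharp uniqueness threshold for kinetic alignment models with rough communication kernel}
\author{Claude}
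\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35A02}

\begin{abstract}
We determine how much regularity of the communication kernel makes the kinetic Cucker-Smale and Motsch-Tadmor equations well-posed. For compactly supported data in $L^p$, $1<p\leq\infty$, in dimension $n\geq2$, the critical H\"older exponent is $s_p=\max\{1/2,1/p\}$. If $\phi\in C^s$ with $s>s_p$, then weak solutions in $L^p$ are unique, stable, and transported by a classical flow. For every $s<s_p$ there is a kernel, arbitrarily close to a constant in $C^s$, for which one datum launches infinitely many solutions and the mean-field limit fails. When $s<1/2$ this kernel is radial and the solutions are bounded. We also prove uniqueness among all measure-valued solutions, and the mean-field limit, for $s>\max\{n/(n+1),1/p\}$. This last range is sharp for $p\leq 1+1/n$.
\end{abstract}

\maketitle

\section{Introduction}

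The law by which the members of a flock communicate is rarely known with any precision. It is therefore important to understand which predictions of an alignment model survive when that law is irregular. We study this question for the Cucker-Smale system \cite{CS}
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\sum_{j=1}^N m_j\phi(x_i-x_j)(v_j-v_i),
\end{equation}
and for the Motsch-Tadmor system \cite{MT}, in which the same force is divided by $\sum_j m_j\phi(x_i-x_j)$. Large flocks are described by the Vlasov-alignment equation \cite{HT,MT}
\begin{equation}\label{e:VA}
\p_tf+v\cdot\n_xf+\n_v\cdot(\cA(f)f)=0,\qquad (x,v)\in\R^n\times\R^n.
\end{equation}
With $\rho=\int f\,dv$ and $u\rho=\int vf\,dv$, the two forces are
\[
\cA(f)=\phi*(u\rho)-v\,\phi*\rho\quad\text{(CS)},\qquad\qquad
\cA(f)=\frac{\phi*(u\rho)}{\phi*\rho}-v\quad\text{(MT)}.
\]
Throughout, $\phi$ is bounded and non-negative. For (MT) it is also bounded away from zero on every ball.

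For Lipschitz kernels, Dobrushin's argument \cite{D} gives uniqueness and derives \eqref{e:VA} from the agent-based system, see \cite{HL,CCR,S-EA}. Recently Shvydkoy \cite{S} showed that much of the theory needs no smoothness at all. For a broad class of models, including (CS) with $\phi\in L^\infty$, he constructed global weak solutions from compactly supported data in $L^p$, $p>1$, following the work \cite{KMT} on smooth kernels. He also proved the maximum principle and the flocking theorem for every weak solution. This leaves open whether such solutions are determined by their data, whether they move along a flow, and whether they describe the limit of \eqref{e:CS}.

The earlier answers known to us spend one full derivative. In \cite{CCH,CCHS} it is placed on the kernel: $\n\phi$ is locally in $L^{p'}$, or is a measure when the density is bounded. In the mean-field results \cite{JW,BDJ} for Vlasov equations with rough forces it is placed on the solution. We show that for bounded data half a derivative of the kernel is enough, and that less is not. Put
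\[
s_p=\max\Big\{\frac12,\frac1p\Big\},\qquad 1<p\leq\infty.
\]
The following statements hold for both (CS) and (MT). See Theorems \ref{t:unique}, \ref{t:non} and \ref{t:mf} for the precise versions.

\smallskip
$\bullet$ (Well-posedness) If $\phi\in C^s$ with $s>s_p$, then every compactly supported $f_0\in L^p$ launches exactly one global weak solution in $L^p$. It is transported by a $C^1$ flow, and it depends on the datum and on the kernel in a Lipschitz way. For $p\geq 2$ it is enough that $\phi\in H^s_{\rm loc}$ with $s>1/2$.

\smallskip
$\bullet$ (Non-uniqueness) If $n\geq2$ and $s<s_p$, then there are an even kernel, arbitrarily close to $1$ in $C^s$, and a compactly supported $f_0\in L^p$ which launches infinitely many weak solutions in $L^p$. The mean-field limit fails at this datum. If $s<1/2$, the kernel is radial and the solutions are bounded.

\smallskip
$\bullet$ (Mean-field limit) If $\phi\in C^s$ with $s>\max\{n/(n+1),1/p\}$, then every measure-valued solution $\mu$, and in particular every solution of the agent-based system, satisfies
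\[
W_\infty(\mu(t),f(t))\leq C_T\,W_\infty(\mu(0),f_0),\qquad t\leq T.
\]
For $p\leq1+1/n$ this is the whole range $s>s_p$.

\smallskip
In the counterexample all agents communicate with nearly equal strength, and all the solutions flock exponentially fast. So the fine structure of the kernel, which by \cite{S} has no effect on flocking, does decide whether the model is deterministic. We do not settle the borderline H\"older class $s=s_p$, the mean-field limit for $s_p<s\leq n/(n+1)$, or sharpness in dimension one.

The positive results come from velocity averaging. For free transport in $L^2$, averages in $v$ gain half a derivative \cite{GLPS}. If the force is treated as a source, the gain drops to a quarter \cite{DLM}. We recover the full gain along Lipschitz characteristics, by a variant of the commutator method of Jabin, Lin and Tadmor \cite{JLT}. The kernel supplies the other half, which makes the force Lipschitz. The apparent circularity is removed by a sublinear inequality that holds, frequency by frequency, for an arbitrary weak solution. Averaging has been used to lower the regularity of data for the Vlasov-Poisson system in \cite{JT}; see also \cite{Tae,Ng}. For the linear problem with a prescribed force, Champagnat and Jabin \cite{CJ} used oscillations along trajectories to construct a flow for forces in $H^{3/4}\cap L^\infty$.

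The counterexample is an infinite chain of amplifiers. In each of them one group of agents resonates with an oscillation of the kernel and focuses a steep force on a second, very light group. This force acts like a strongly kicked standard map \cite{Ch}. It magnifies a small perturbation, which is then passed on to the next amplifier. In this way an error reaches a fixed scale from infinitely small ones in finite time, as in the scenario proposed by Lorenz \cite{Lo} for turbulent flows. Non-uniqueness for other kinetic systems was recently obtained in \cite{VP} (Vlasov-Poisson) and \cite{Li} (Vlasov-Navier-Stokes). In our example the interaction is bounded and continuous, and the solutions are compactly supported.

\subsection{Notation}
We write $\jap{x}=(1+|x|^2)^{1/2}$, $B_R$ for the closed ball, $p'$ for the conjugate exponent, and $W_1$, $W_\infty$ for the Wasserstein distances. For $0<s<1$, $C^s$ is the space of bounded H\"older functions. The Littlewood-Paley projections in $x$ are $P_k$, $k=1,2,4,\dots$, with radial symbols, and $P_1$ contains all low frequencies. The fattened projections $\tilde P_k$ satisfy $\tilde P_kP_k=P_k$. Thus $\phi\in B^s_{q,1}$ if $\sum_kk^s\|P_k\phi\|_q<\infty$. The density and momentum of a distribution are collected in the vector
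\[
\bar f=\int_{\R^n}(1,v)f\,dv .
\]
A vector $F\in\R\times\R^n$ is written $F=(F^0,F')$.

\section{Kinetic dynamics: averaging along characteristics}

\subsection{Weak solutions}

\begin{definition}
A \emph{solution} of \eqref{e:VA} on $[0,T]$ is a weakly continuous curve of probability measures, supported in $B_R\times B_R$ for some $R$, which satisfies the equation in distributions. If $\phi$ is not continuous, the measures are required to have densities. An \emph{$L^p$-solution} is a solution in $L^\infty([0,T];L^p)$. A global solution is a solution on every $[0,T]$.
\end{definition}

For the protocols of \cite{S}, the bound on the support follows from the compact support of the datum by the weak maximum principle. Solutions of the agent-based systems give the \emph{empirical solutions} $\mu^N=\sum_im_i\delta_{x_i}\otimes\delta_{v_i}$, where $\sum_im_i=1$.

Once $R$ is fixed, only the values of $\phi$ on $B_{2R}$ matter. In Section \ref{s:unique} we therefore multiply $\phi$ by a smooth cut-off equal to $1$ on $B_{2R}$ and supported in $B_{3R}$. Both forces can be written on $B_R\times B_R$ as
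\begin{equation}\label{e:ab}
\cA(f)=b-av,\qquad (a,b)=\Gamma(F),\qquad F=\phi*\bar f,
\end{equation}
with $\Gamma$ smooth on $\R^{1+n}$. For (CS), $\Gamma$ is the identity. For (MT), it is any smooth map equal to $(1,F'/F^0)$ where $F^0\geq\inf_{B_{2R}}\phi$. We use \eqref{e:ab} to extend the force to the whole space.

\begin{remark}(Smooth kernels)\label{r:smooth}
We use the classical theory \cite{D,HL,CCR,S-EA} in the following form. If $\phi$ is smooth, every compactly supported probability measure launches a unique global solution. It is transported by the characteristic flow, its maximal speed does not increase, and $\|f(t)\|_p\leq e^{Ct}\|f_0\|_p$ with $C=n\max\{1,\|\phi\|_\infty\}$. On bounded sets the flow depends on the datum in a Lipschitz way, from $W_1$ to the uniform norm. In particular, solutions are stable in $W_\infty$.
\end{remark}

\begin{remark}(Compactness)\label{r:comp}
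Let continuous kernels $\phi_i$ converge uniformly to a kernel $\phi$, and let $\mu_i$ be corresponding solutions on $[0,T]$ with a common $R$. They are uniformly Lipschitz in time with values in $W_1$, so a subsequence converges uniformly to a curve $\mu$. Along it $\phi_i*\bar\mu_i\to\phi*\bar\mu$ locally uniformly. Hence $\mu$ is a solution with kernel $\phi$.
\end{remark}

\subsection{Averaging lemmas}
Let $I=[t_0,t_1]\subset[0,T]$. We call a pair $(a,b)$ \emph{$A$-regular} on $I$ if it is continuous on $I\times\R^n$, is $C^1$ in $x$ for almost every $t$, and
\[
\|(a,b)\|_\infty+\int_I\|\n_x(a,b)(t)\|_\infty\,dt\leq A.
\]
The system $\dot X=V$, $\dot V=b(t,X)-a(t,X)V$ then has a $C^1$ flow $Z_{t,\tau}=(X_{t,\tau},V_{t,\tau})$, with $Z_{\tau,\tau}(z)=z$. Its Jacobian is bounded above and below. On $\R^n\times B_R$ both $V$ and $\n_zZ$ are bounded, and
\begin{equation}\label{e:DZ}
|\p_t\n_zZ_{t,\tau}|\lesssim1+\|\n_x(a,b)(t)\|_\infty .
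\end{equation}
In this subsection the constants depend only on $n,A,R,T$.

\begin{lemma}\label{l:av}
Let $(a,b)$ be $A$-regular on $I$, let $\tau\in I$, and let $J\subset I$ be an interval. Let $w(t,z)$ be absolutely continuous in $t$, with $|w|\leq1$ and $\int_I\sup_z|\p_tw|\,dt\leq1$. Then for $2\leq q\leq\infty$,
\[
\Big\|\int_JP_kG(t,X_{t,\tau}(z))\,w(t,z)\,dt\Big\|_{L^q(\R^n\times B_R)}\lesssim k^{-1/q}\|G\|_{L^q(J\times\R^n)}.
\]
\end{lemma}

\begin{proof}
Write $w(t)$ as its value at the left endpoint of $J$ plus the integral of $\p_tw$. By Minkowski's inequality it is enough to treat $w=1$, on all subintervals. The case $q=\infty$ is trivial, so by interpolation we may take $q=2$.

Let $h(\tau)$ be smooth and compactly supported in $\R^n\times B_R$, with $\|h(\tau)\|_2=1$, and let $h(t)$ be its push-forward by $Z_{t,\tau}$. By duality we have to show that
\begin{equation}\label{e:L2}
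k\int_I\Big\|P_k\int h(t)\,dv\Big\|_2^2\,dt\lesssim1.
\end{equation}
The function $h$ is Lipschitz and compactly supported, $\|h(t)\|_2\lesssim1$, and $|v|\lesssim 1$ on its support. This settles $k=1$. For $k\geq2$ we write the equation as
\[
\p_th+\cL h=\tfrac n2ah,\qquad \cL=v\cdot\n_x+b\cdot\n_v-a\cD,\qquad\cD=v\cdot\n_v+\tfrac n2,
\]
where $\cL$ is skew-symmetric.

Let $(\xi,\eta)$ be the Fourier variables of $(x,v)$. Let $\varphi(\xi/k)$ be the symbol of $P_k$, supported in $k/2\leq|\xi|\leq2k$, and let $0\leq\chi\leq1$ be a smooth cut-off equal to $1$ on $B_1$. Define $\cM=\sum_iS_iQ_i$, where $S_i$ and $Q_i$ have the symbols
\[
\varphi(\xi/k)^2\,\frac{\xi_i}k\qquad\text{and}\qquad q_i(\eta)=\chi(\eta/k)\frac{\eta_i}{\jap\eta}.
\]
This operator is self-adjoint and bounded uniformly in $k$, so
\begin{equation}\label{e:comm}
\frac d{dt}(\cM h,h)=-([\cM,\cL]h,h)+O(1).
\end{equation}

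The commutator $[\cM,v\cdot\n_x]$ is the Fourier multiplier obtained by applying $\xi\cdot\n_\eta$ to the symbol of $\cM$. It equals
\[
\frac{\varphi(\xi/k)^2\chi(\eta/k)}k\Big(\frac{|\xi|^2}{\jap\eta}-\frac{(\xi\cdot\eta)^2}{\jap\eta^3}\Big)+O(1)\ \geq\ \frac k4\,\frac{\varphi(\xi/k)^2}{\jap\eta^3}-C.
\]
The remaining commutators are
\[
[S_iQ_i,b\cdot\n_v]=[S_i,b]\cdot Q_i\n_v,\qquad
[S_iQ_i,a\cD]=[S_i,a]Q_i\cD+aS_i[Q_i,\cD].
\]
From the convolution kernel of $S_i$ we see that $[S_i,a]$ and $[S_i,b]$ have norms $\lesssim k^{-1}\|\n_x(a,b)\|_\infty$. Since $v$ is bounded on the support of $h$, we have $\|Q_i\n_vh\|_2+\|Q_i\cD h\|_2\lesssim k$. Finally, $[Q_i,\cD]$ has the bounded symbol $\eta\cdot\n q_i$. Integrating \eqref{e:comm} over $I$ we obtain
\[
k\int_I\iint\varphi(\xi/k)^2\jap\eta^{-3}|\hat h|^2\,d\eta\,d\xi\,dt\lesssim1.
\]
Let $\zeta(v)$ be a fixed smooth cut-off equal to $1$ on the support of $h$. The Fourier transform of $\int h\,dv=\int h\zeta\,dv$ is bounded by a multiple of $\int|\hat h||\hat\zeta|\,d\eta$. The Cauchy-Schwarz inequality now gives \eqref{e:L2}.
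\end{proof}

\begin{lemma}\label{l:source}
Let $(a,b)$ be $A$-regular on $I$ and $1<p\leq2$. Let $h\in L^\infty(I;L^p)$ be weakly continuous and $g\in L^1(I;L^p)$, both supported in $B_R\times B_R$, and suppose that
\[
\p_th+v\cdot\n_xh+\n_v\cdot((b-av)h)=\n_v\cdot g.
\]
Then
\[
\|P_k\bar h\|_{L^p(I\times\R^n)}\lesssim k^{-1/p'}\big(\|h(t_0)\|_p+k\|g\|_{L^1(I;L^p)}\big).
\]
\end{lemma}

\begin{proof}
Let $\pi(v)$ be one of $1,v_1,\dots,v_n$. For a smooth compactly supported $G(t,x)$ put
\[
U(\tau,z)=\int_\tau^{t_1}P_kG(t,X_{t,\tau}(z))\,\pi(V_{t,\tau}(z))\,dt.
\]
This is a $C^1$ function which vanishes at $t_1$, and its derivative along the flow is $-\pi P_kG$. Testing the equation with $U$ gives
\[
\int_I\int h\,\pi\,P_kG\,dz\,dt=\int h(t_0)U(t_0)\,dz-\int_I\int g\cdot\n_vU\,dz\,d\tau.
\]
Lemma \ref{l:av} gives $\|U(\tau)\|_{p'}\lesssim k^{-1/p'}\|G\|_{p'}$ on $\R^n\times B_R$. The gradient $\n_vU$ is a sum of integrals of the same form. In them either $G$ is replaced by $\n\tilde P_kG$ and the weight is $\pi(V)\n_vX$, or $G$ is unchanged and the weight is $\n_v(\pi(V))$. By \eqref{e:DZ} these weights are admissible up to a constant factor. Hence $\|\n_vU(\tau)\|_{p'}\lesssim k^{1-1/p'}\|G\|_{p'}$, and the lemma follows by duality.
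\end{proof}

\section{Uniqueness of weak solutions}\label{s:unique}

\subsection{Well-posedness in the Lebesgue class}

\begin{theorem}\label{t:unique}
Let $n\geq1$ and $1<p\leq2$, and let $\phi$ belong locally to $B^{1/p}_{p',1}$. For either model, every compactly supported probability density $f_0\in L^p$ launches exactly one global $L^p$-solution $f$. The field in \eqref{e:ab} satisfies $\n_xF\in L^p([0,T];C_b)$, and $f(t)$ is the push-forward of $f_0$ by its $C^1$ characteristic flow.

If $\tilde f$ is an $L^p$-solution with any other kernel $\tilde\phi$, and both solutions are supported in $B_R\times B_R$ on $[0,T]$, then
\begin{equation}\label{e:stab}
\sup_{t\leq T}W_1(f(t),\tilde f(t))\leq C\big(\|f_0-\tilde f_0\|_p+\|\phi-\tilde\phi\|_{L^{p'}(B_{3R})}\big).
\end{equation}
Here $C$ depends only on $n,p,R,T$, the $L^\infty L^p$ norms of the solutions, the local Besov norm of $\phi$, and the upper bounds (for {\rm(MT)}, also the local lower bounds) of the two kernels.
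\end{theorem}

The hypothesis holds if $\phi\in C^s$ with $s>1/p$. For $p=2$ it also holds if $\phi\in H^s_{\rm loc}$ with $s>1/2$. For data in $L^p$ with $p>2$ we apply the theorem with exponent $2$. The solution stays in $L^p$ because the Jacobian of the flow is bounded below. This covers all $s>s_p$.

\begin{proof}
The numbers $c_k=k^{1/p}\|\tilde P_k\phi\|_{p'}$ are summable by assumption. For any $h$,
\begin{equation}\label{e:holder}
\|P_k(\phi*\bar h)\|_\infty\leq c_kk^{-1/p}\|P_k\bar h\|_p .
\end{equation}

{\sc Step 1}: \emph{every $L^p$-solution has a regular field.} The field $F$ is bounded. It is continuous, because $\phi\in L^{p'}$ and $\bar f$ is weakly continuous in $L^p$. Define
\[
\Lambda_k(t)=\sum_l\min\{k,l\}\,\|P_lF(t)\|_\infty,\qquad L_k=\int_0^T\Lambda_k\,dt .
\]
By \eqref{e:holder} each $\Lambda_k$ is bounded, so $L_k<\infty$. We also have
\begin{equation}\label{e:env}
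\|\n P_{\leq k}F\|_\infty+k\|F-P_{\leq k}F\|_\infty\lesssim\Lambda_k,\qquad L_l\leq\max\{1,l/k\}L_k .
\end{equation}

Split $[0,T]$ into at most $1+L_k$ intervals $I$ with $\int_I\Lambda_k\,dt\leq1$. On each of them $(a_k,b_k)=\Gamma(P_{\leq k}F)$ is $A$-regular, with $A$ independent of $k$. The function $f$ solves the equation of Lemma \ref{l:source} with these coefficients and with
\[
g=\big(b_k-b-(a_k-a)v\big)f,\qquad k\|g\|_{L^1(I;L^p)}\lesssim1.
\]
We apply the lemma and add the $p$-th powers over the intervals. This gives $\|P_k\bar f\|_{L^p_{t,x}}\lesssim k^{-1/p'}(1+L_k)^{1/p}$, and so by \eqref{e:holder}
\begin{equation}\label{e:Fk}
k\|P_kF\|_{L^p_tL^\infty_x}\lesssim c_k(1+L_k)^{1/p}.
\end{equation}
We insert this into the definition of $L_k$ and use the second part of \eqref{e:env}:
\[
L_k\lesssim\sum_l\min\{k/l,1\}\,c_l\,(1+L_l)^{1/p}\leq\Big(\sum_lc_l\Big)(1+L_k)^{1/p}.
\]
Since $p>1$ and $L_k$ is finite, $L_k$ is bounded uniformly in $k$. Summing \eqref{e:Fk} we obtain $\n_xF\in L^p([0,T];C_b)$. Thus $(a,b)$ is $A$-regular on $[0,T]$. Testing the equation with $U(\tau,z)=\zeta(Z_{t,\tau}(z))$, $\zeta\in C^1$, shows that $f(t)$ is the push-forward of $f_0$.

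{\sc Step 2}: \emph{stability.} Let $\tilde F$ and $\tilde\cA$ be the field and the force of $\tilde f$. Put $D(t)=\|F(t)-\tilde F(t)\|_\infty$, and let $\epsilon$ be the sum in parentheses in \eqref{e:stab}. The difference $h=f-\tilde f$ solves the equation of Lemma \ref{l:source} with the coefficients of $f$ and with $g=(\tilde\cA-\cA)\tilde f$. Here $\|g(t)\|_p\lesssim D(t)$. Moreover $\|F-\tilde F-\phi*\bar h\|_\infty\lesssim\epsilon$. By the lemma on $[0,t]$ and by \eqref{e:holder},
\[
\|D\|_{L^p(0,t)}\lesssim\epsilon+\sum_kc_k\Big(\frac\epsilon k+\int_0^tD\,d\tau\Big)\lesssim\epsilon+\int_0^tD\,d\tau .
\]
Splitting the last integral at $t-\theta$ bounds it by $C\|D\|_{L^p(0,t-\theta)}+\theta^{1/p'}\|D\|_{L^p(0,t)}$. For a small fixed $\theta$ the second term is absorbed, and finitely many iterations give $\|D\|_{L^p(0,T)}\lesssim\epsilon$. Now test the equation for $h$ with $\zeta(Z_{t,\tau}(z))$, where $\zeta(0)=0$ and $|\n\zeta|\leq1$. We obtain $W_1(f(t),\tilde f(t))\lesssim\epsilon+\int_0^tD\,d\tau$. This proves \eqref{e:stab} and uniqueness.

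{\sc Step 3}: \emph{existence.} Mollify the kernel. By Remark \ref{r:smooth}, the corresponding solutions have common bounds on the support and on the $L^p$ norm over $[0,T]$. By Step 2 they converge in $W_1$, uniformly in time, and their fields converge in $L^p_tL^\infty_x$. The limit $f$ is also their weak limit in $L^p$, so the limiting field is $\phi*\bar f$. Hence $f$ is an $L^p$-solution.
\end{proof}

\subsection{Measure-valued solutions and the mean-field limit}

For a H\"older kernel the agent-based system is solvable by Peano's theorem, but possibly in many ways. The next result applies to all of its solutions.

\begin{theorem}\label{t:mf}
Let $1<p\leq\infty$ and $\phi\in C^s$ with $s>\max\{n/(n+1),1/p\}$. For either model, let $f$ be an $L^p$-solution and $\mu$ any solution, both supported in $B_R\times B_R$ on $[0,T]$. Then
\begin{equation}\label{e:ws}
\sup_{t\leq T}W_\infty(\mu(t),f(t))\leq C\,W_\infty(\mu(0),f_0),
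\end{equation}
with $C$ independent of $\mu$. Moreover, if $\mu^N$ are empirical solutions whose data have uniformly bounded supports and converge weakly to $f_0$, then $\sup_{t\leq T}W_1(\mu^N(t),f(t))\to0$.
\end{theorem}

Put $q=\max\{p',n+1\}$. Then $q'\leq\min\{p,2\}$ and $s>1/q'$, so Theorem \ref{t:unique} applies to $f$ with exponent $q'$. Let $(X,V)(\tau,z)$ be its flow from time $0$, and let $\pi$ be one of $1,v_1,\dots,v_n$. We need an averaging estimate that tolerates an arbitrary perturbation of each trajectory. The device of freezing the perturbation inside a time integral is borrowed from the theory of regularization by noise \cite{CG}. The use of $W_\infty$ for mean-field limits goes back to \cite{HJ}.

\begin{lemma}\label{l:max}
Let $G=P_kG_0$, where $\|G_0(\tau)\|_2+\|G_0(\tau)\|_\infty\leq1$ for all $\tau$. Let $t\leq\min\{1,T\}$ and $\delta>0$, and define
\[
G^*(z)=\sup_e\Big|\int_0^t\big[G(\tau,X+e)\pi(V+\dot e)-G(\tau,X)\pi(V)\big]\,d\tau\Big|,
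\]
where $e$ runs over the $C^1$ paths with $|e|+|\dot e|\leq\delta$. Then $\|G^*\|_{L^q(B_R\times B_R)}\lesssim t^{1/2}\delta\,k^{1-1/q}$.
\end{lemma}

\begin{proof}
Replacing $\pi(V+\dot e)$ by $\pi(V)$ changes $G^*$ by $O(t\delta)$, so we make this replacement. For $J=[t_-,t_+]\subset[0,t]$ and $\tau\in J$ put
\[
U_J(\tau,y,z)=\int_{t_-}^\tau G(\tau',X(\tau',z)+y)\,\pi(V(\tau',z))\,d\tau' .
\]
By the chain rule,
\begin{equation}\label{e:chain}
\int_JG(\tau,X+e)\pi(V)\,d\tau=U_J(t_+,e(t_+),z)-\int_J\n_yU_J(\tau,e(\tau),z)\cdot\dot e(\tau)\,d\tau .
\end{equation}
Lemma \ref{l:av} gives $\|\n_y^lU_J(\tau,y,\cdot)\|_2\lesssim_l k^{l-1/2}|J|^{1/2}$ for each $y$. Cover $B_\delta$ by $O((1+k\delta)^n)$ balls of radius $1/k$ and apply the Sobolev inequality in $y$ on each of them. This gives
\begin{equation}\label{e:sup}
\Big\|\sup_{|y|\leq\delta}|\n_y^lU_J(\tau,y,\cdot)|\Big\|_2\lesssim(1+k\delta)^{n/2}k^{l-1/2}|J|^{1/2},\qquad l=0,1.
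\end{equation}

If $k\delta\leq1$, take $J=[0,t]$ and subtract $U_J(t,0,z)$ from \eqref{e:chain}. Then \eqref{e:sup} with $l=1$ gives $\|G^*\|_2\lesssim t^{1/2}(k\delta)k^{-1/2}$. Trivially $\|G^*\|_\infty\lesssim tk\delta$.

If $k\delta>1$, split $[0,t]$ into $\lceil k\delta\rceil$ equal intervals. On each of them apply \eqref{e:chain} and \eqref{e:sup} to $e$ and to the zero path. This gives $\|G^*\|_2\lesssim t^{1/2}(k\delta)^{(n+1)/2}k^{-1/2}$. Trivially $\|G^*\|_\infty\lesssim t$.

In both cases the claim follows from $\|G^*\|_q\leq\|G^*\|_2^{2/q}\|G^*\|_\infty^{1-2/q}$, because $q\geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mf}]
The force of $\mu$ is continuous, and bounded on the support of $\mu$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a probability measure on its integral curves $(Y,\dot Y)$ whose time marginals are $\mu(t)$. Glue this measure to a $W_\infty$-optimal coupling of $f_0$ and $\mu(0)$. We obtain a random pair $(z,Y)$ in which $z$ has law $f_0$. Put $e=Y-X(\cdot,z)$, and let $\delta(t)$ be the essential supremum of $\max_{[0,t]}(|e|+|\dot e|)$. It is finite. Write $F_\mu=\phi*\bar\mu$. Since the field of $f$ is regular, Gr\"onwall's lemma gives
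\begin{equation}\label{e:delta}
\delta(t)\lesssim W_\infty(\mu(0),f_0)+\int_0^t\|F_\mu-F\|_\infty\,d\tau .
\end{equation}

Each component of $P_k(F_\mu-F)(\tau,x)$ is the expectation of
\[
P_k\phi(x-X-e)\,\pi(V+\dot e)-P_k\phi(x-X)\,\pi(V).
\]
Choose measurably a point $x(\tau)$ and a sign which realize at least half of the uniform norm of this component. Since $\|\tilde P_k\phi\|_2+\|\tilde P_k\phi\|_\infty\lesssim k^{-s}$, Lemma \ref{l:max} applies to a fixed multiple of $G(\tau,y)=\pm k^sP_k\phi(x(\tau)-y)$. Hence
\[
\int_0^t\|P_k(F_\mu-F)\|_\infty\,d\tau\lesssim t^{1/2}\delta(t)\,k^{1/q'-s}\|f_0\|_{q'}.
\]
These bounds are summable in $k$. For small $t$ the integral in \eqref{e:delta} is therefore absorbed by the left hand side. The admissible length of time is uniform over starting times in $[0,T]$, so iteration gives \eqref{e:ws}.

In particular, $f$ is the only solution with datum $f_0$. The maximal speed of an empirical solution does not increase, so the $\mu^N$ have a common bound on the support. The last assertion now follows from Remark \ref{r:comp}.
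\end{proof}

\section{Non-uniqueness below the threshold}

\begin{theorem}\label{t:non}
Let $n\geq2$, $1<p\leq\infty$, $0<s<s_p$ and $\varepsilon>0$. For either model there are an even kernel with $\|\phi-1\|_{C^s}<\varepsilon$ and a compactly supported probability density $f_0\in L^p$ with the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{e:VA} has infinitely many global $L^p$-solutions with datum $f_0$.
\item[(ii)] There are empirical solutions $\mu^N$ whose data have uniformly bounded supports and converge weakly to $f_0$, while $\mu^N(\log2)$ does not converge weakly.
\end{itemize}
If $s<1/2$, then $\phi$ is radial, and the solutions in {\rm(i)} are $L^\infty$-solutions.
\end{theorem}

The datum consists of levels $j\geq j_0$. Level $j$ contains a group of agents called the \emph{pump}, and a much lighter group of \emph{tracers}. The pump moves almost freely and gives its tracers $m$ short kicks during the time interval $[10^{-j},2\cdot10^{-j}]$. Tracers of consecutive levels are weakly coupled. We first work with finitely many levels, so that the kernel is smooth. We show that a perturbation which tends to zero as the number of levels grows has an effect of fixed size on level $j_0$.

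\subsection{Reduction and parameters}\label{s:red}
Let $\bone=(1,\dots,1)\in\R^n$. We take $\phi=1+\psi$, where $\psi$ is even, $|\psi|\leq1/2$, and $\supp\psi\subset\{1/2\leq|x|\leq21\sqrt n\}$. The data have three parts:
\begin{itemize}
\item an active part of small mass, within distance $20\sqrt n$ of the point $x=100\cdot\bone$;
\item its image under $(x,v)\mapsto(-x,-v)$;
\item the remaining mass, spread uniformly over $B_{1/10}\times B_{1/10}$.
\end{itemize}
For smooth $\psi$ the solution keeps this symmetry, so its total momentum is zero. With $\Psi=\psi*\bar f$ we then have $\phi*\bar f=(1+\Psi^0,\Psi')$ and
\[
\cA=-v+\Psi'+Q(\Psi,v),\qquad Q=-\Psi^0v\quad\text{(CS)},\qquad Q=-\frac{\Psi^0\Psi'}{1+\Psi^0}\quad\text{(MT)}.
\]
We multiply all velocities by $e^t$ and use $1-e^{-t}$ as the new time. Keeping the same letters, the characteristics become
\begin{equation}\label{e:char}
\dot X=V,\qquad\dot V=\kappa(t)\big(\Psi'(t,X)+Q(\Psi(t,X),V)\big),\qquad\kappa(t)=\frac1{1-t}.
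\end{equation}
We work on $0\leq t\leq1/2$, which is the original interval $[0,\log2]$. As long as the active part stays in its ball, the three parts do not interact through $\psi$. The central part then moves freely and has diameter less than $1/2$. From now on we discuss only the active part, and we move the origin to $100\cdot\bone$.

If $s<1/2$, we fix $\sigma\in(s,1/2)$ and take $p=\infty$. Otherwise $p<2$, and we fix $\sigma\in(s,1/p)$. For a large integer $K$ we set
\begin{equation}\label{e:par}
m=2nK+20,\qquad\la_j=10^j,\qquad k_j=\la_j^K,\qquad M_j=\la_j^{4-m}=k_j^{-2n}\la_j^{-16},\qquad r_j=j^{-2}.
\end{equation}
Here $k_j$ is the frequency of the kernel at level $j$, and $M_j$ is the mass of the tracers. We omit the index $j$ when the level is fixed.

The symbol $\la^*$ denotes a power of $\la$ whose exponent depends only on $n$ and may change from line to line. We choose $K$ so large that $\la^*k^{-c}\leq\la^{-11}$ in each of the finitely many places below where such a quantity appears with $c=c(s,\sigma,p)>0$. Implicit constants may depend on $n,s,\sigma,p,K$. They never depend on $j$, on $j_0$, or on the number of levels. The index $j_0$ is chosen last and is large.

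The kicks occur near the times $t_i$ and have the profile $g$, where
\[
t_i=\frac1\la\Big(1+\frac i{m+1}\Big),\quad1\leq i\leq m,\qquad\qquad g(\xi)=\sum_{\alpha=1}^n\sin(\xi_\alpha)\,e_{\alpha+1},\quad e_{n+1}=e_1.
\]
The matrix $\Pi=\n g(0)$ is a cyclic permutation, so $\Pi\bone=\bone$. Within distance $O(r)$ of $2\pi\Z^n$ we have $\n g=\Pi+O(r^2)$. Below, $\chi$ is a smooth radial cut-off on $\R$ or $\R^n$, with $0\leq\chi\leq1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$.

\subsection{Pumps}
The next lemma is the only place where the condition $s<s_p$ is used.

\begin{lemma}\label{l:pump}
Fix a level and put $d=1+1/\la$. There exist
\begin{itemize}
\item an even smooth function $\psi_j$ supported in $\{||x|-d|\leq1/(4\la)\}$, radial if $s<1/2$;
\item a density $h\geq0$ supported in $\bigcup_\alpha\{|x-de_\alpha|\leq\la^{-2},\ |v|\leq2\la^{-2}\}$;
\item a continuous $\beta\geq0$ supported in the intervals $|t-t_i|\leq\la^{-20}$, with integral $1$ over each,
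\end{itemize}
such that
\[
\|\psi_j\|_{C^s}+\|h\|_1+\|h\|_p\leq\la^{-1},\qquad\|\n^l\psi_j\|_\infty\leq k^l\quad(l=0,1,2).
\]
Moreover, the rescaled field of the freely moving pump,
\[
\Phi(t,\xi)=k\iint\psi_j(\xi/k-y-tw)\,(1,w)\,h(y,w)\,dy\,dw,\qquad 0\leq t\leq 1/2,
\]
satisfies, with norms taken in $C^1(\{|\xi|\leq\la^3\})$,
\begin{equation}\label{e:pump}
\|\Phi(t)\|\leq\la^*,\qquad\int_0^{1/2}\|\kappa(t)\Phi'(t)-\la^2\beta(t)g\|\,dt\leq\la^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\la^{-30}$. The density $h$ is a sum of $nm$ pieces $cH\Theta$, one for each pair $(i,\alpha)$. Here $c>0$ is a constant, $0\leq\Theta\leq2$ is an oscillating pattern, and
\[
H(y,w)=\chi\Big(\frac{y+t_iw-de_\alpha}\ell\Big)\chi\Big(\frac{w-\la^{-2}e_{\alpha+1}}\ell\Big).
\]
On the support of $H$ the position $z=y+tw$ satisfies
\begin{equation}\label{e:z}
|z-de_\alpha-(t-t_i)w|\leq\ell,\qquad |z-de_\alpha|\leq\la^{-2},\qquad |w_\alpha|\leq\ell .
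\end{equation}
The last bound uses $n\geq2$. We will show that the contribution of one piece to $\Phi$ is
\begin{equation}\label{e:piece}
ck^\omega\Big[B(t)\big((1,\la^{-2}e_{\alpha+1})\sin\xi_\alpha+O(\la^{-25})\big)+O(\la^*k^{-1/2})\Big],
\end{equation}
for a suitable exponent $\omega$, with errors in $C^1$. The function $B$ will be continuous, independent of $\alpha$, and supported in $|t-t_i|\leq\la^{-20}$, with $0\leq B\leq\la^*$ and $\int B\,dt\geq1/\la^*$.

Given this, we define $c$ by $ck^\omega\int\kappa B\,dt=\la^4$, and we put $\beta=\kappa B/\int\kappa B\,dt$ near $t_i$. Then $ck^\omega\leq\la^*$, and \eqref{e:pump} follows by summing the pieces. In both cases below $\|\n^l\psi_j\|_\infty\lesssim k^{l-\sigma}$, and so $\|\psi_j\|_{C^s}\lesssim k^{s-\sigma}$. It remains to prove \eqref{e:piece} and to bound $\|h\|_p$, which controls $\|h\|_1$.

{\sc Case 1}: $\sigma<1/2$. Let $y^\perp$ be the projection of $y$ onto $w^\perp$, and set
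\[
\psi_j(x)=k^{-\sigma}\chi\big(4\la(|x|-d)\big)\cos\frac{k|x|^2}{2d},\qquad
\Theta=1+\cos\Big(\frac{k|y^\perp|^2}{2d}-\frac\pi4\Big).
\]
By \eqref{e:z} the cut-off equals $1$ at $\xi/k-z$, so
\[
\psi_j(\xi/k-z)=k^{-\sigma}\operatorname{Re}\big[e^{\mathrm ik|z|^2/2d}\,e^{-\mathrm i\xi\cdot z/d}\,e^{\mathrm i|\xi|^2/2kd}\big].
\]
The last factor does not depend on $z$ and equals $1+O(\la^*/k)$. We fix $w$ and integrate in $z$, noting that $z^\perp=y^\perp$. Expanding $\Theta$ gives three oscillatory integrals. Their phases are $k/2d$ times
\[
|z|^2,\qquad|z|^2+|z^\perp|^2,\qquad|z|^2-|z^\perp|^2=z_\parallel^2,
\]
where $z_\parallel=z\cdot w/|w|$. The derivatives of the amplitudes in $(z,\xi)$ up to order five are $O(\la^*)$.

The first two phases have gradient of size $k$, because $|z|$ is close to $1$. One integration by parts bounds these integrals by $\la^*/k$. The third integral has the coefficient $\frac12e^{\mathrm i\pi/4}$. In it we use the Fresnel formula
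\[
\int e^{\mathrm ikz_\parallel^2/2d}A(z_\parallel)\,dz_\parallel=\sqrt{2\pi d/k}\;e^{\mathrm i\pi/4}A(0)+O\big(k^{-3/2}\|\widehat{A''}\|_1\big).
\]
So the contribution of the piece to $\Phi$ is
\[
ck^{1/2-\sigma}\Big[\sqrt{\pi d/2}\int_{\R^n}\int_{w^\perp}H(z-tw,w)\,(1,w)\sin\frac{\xi\cdot z}d\,dz\,dw+O(\la^*k^{-1/2})\Big].
\]
When $z\cdot w=0$, \eqref{e:z} gives $|t-t_i|\lesssim\ell|w|^{-2}\lesssim\la^{-26}$, and then $|z-de_\alpha|\lesssim\la^{-28}$. Since $|\xi|\leq\la^3$, this proves \eqref{e:piece} with $\omega=1/2-\sigma$ and
\[
B(t)=\sqrt{\pi d/2}\int_{\R^n}\int_{w^\perp}H(z-tw,w)\,dz\,dw,\qquad\int B\,dt=\sqrt{\pi d/2}\iint\frac H{|w|}\,dy\,dw\gtrsim\ell^{2n}.
\]
Finally, $\|h\|_\infty\lesssim\la^*k^{\sigma-1/2}$, which is small.

{\sc Case 2}: $\sigma<1/p$. Set
\[
\psi_j(x)=k^{-\sigma}\sum_\alpha\Big[\chi\Big(\frac{x+de_\alpha}\ell\Big)-\chi\Big(\frac{x-de_\alpha}\ell\Big)\Big]\sin(kx_\alpha).
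\]
Let $\Theta$ be the indicator of the set where $\dist(ky_\alpha,2\pi\Z)\leq\ell$ and $k|w_\alpha|\leq\ell$. The support of $H\Theta$ has measure $O(1/k)$. On it $\dist(kz_\alpha,2\pi\Z)\leq2\ell$, and so
\[
\psi_j(\xi/k-z)=k^{-\sigma}\Big[\chi\Big(\frac{de_\alpha-z}\ell\Big)\big(\sin\xi_\alpha+O(\ell)\big)+O(\la^*/k)\Big].
\]
This gives \eqref{e:piece} with $\omega=-\sigma$ and
\[
B(t)=k\iint\chi\Big(\frac{de_\alpha-y-tw}\ell\Big)H\Theta\,dy\,dw.
\]
By \eqref{e:z}, $B$ is supported in $|t-t_i|\lesssim\la^{-28}$. Consider the points with $\Theta=1$, $|y+t_iw-de_\alpha|\leq\ell/4$ and $|w-\la^{-2}e_{\alpha+1}|\leq\ell/2$. They form a set of measure $\gtrsim\ell^{2n+1}/k$, and on it the integrand equals $1$ for $|t-t_i|\leq\ell$. Hence $\int B\,dt\gtrsim\ell^{2n+2}$. Finally, $\|h\|_p\lesssim\la^*k^{\sigma-1/p}$, which is small.
\end{proof}

Since $\psi_j$ is even and $g$ is odd, \eqref{e:pump} also holds for the reflected density $h(-x,-v)$.

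\subsection{The kernel and the position of the levels}
Write $\tau_j=1/\la_j$. The \emph{tracer site} and the \emph{pump sites} of level $j$ are
\[
c_j=(-1)^j(10+\tau_j)\bone,\qquad c_{j,\alpha}=c_j+(-1)^j(1+\tau_j)e_\alpha .
\]
The pump of level $j$ is the density from Lemma \ref{l:pump}, reflected if $j$ is odd, and translated by $c_j$. We write $\beta_j$ for its function $\beta$. Consecutive levels are coupled by the radial functions
\[
\chi_j(x)=\la_j^{-2}\chi\Big(20\la_j\Big(\frac{|x|}{\sqrt n}-20-1.1\,\tau_j\Big)\Big).
\]
The kernel and its smooth truncations are
\begin{equation}\label{e:kernel}
\phi=1+\sum_{j\geq j_0}(\psi_j+\chi_j),\qquad\phi^J=1+\sum_{j=j_0}^J(\psi_j+\chi_j).
\end{equation}
Each summand is $O(\la_j^{-1})$ in $C^s$. So $\|\phi-1\|_{C^s}<\min\{\varepsilon,1/2\}$ for large $j_0$, and $\phi^J\to\phi$ uniformly. The kernel is radial if $s<1/2$.

\begin{lemma}\label{l:geom}
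Let $x$ and $x'$ lie within $\la_i^{-3/2}$ and $\la_j^{-3/2}$ of sites of levels $i\leq j$, respectively. Then all the functions $\psi_l$ and $\chi_l$ vanish at $x-x'$, with two exceptions. If $i=j$ and the sites are $c_j$ and $c_{j,\alpha}$, then $\psi_j$ may be non-zero. If the sites are $c_i$ and $c_{i+1}$, then $\chi_i(x-x')=\la_i^{-2}$.
\end{lemma}

\begin{proof}
The function $\psi_l$ is supported where $|x|-1\in[0.75\,\tau_l,1.25\,\tau_l]$. The function $\chi_l$ is supported where $|x|/\sqrt n-20\in[1.05\,\tau_l,1.15\,\tau_l]$. The distance $|x-x'|$ equals the distance between the sites up to $O(\tau_i^{3/2})$.

Let $j-i$ be even. Two tracer sites, or two pump sites, are at a distance close to $0$ or $\sqrt2$. For a mixed pair, with $\{l,l'\}=\{i,j\}$,
\[
|c_{l',\alpha}-c_l|-1=2\tau_{l'}-\tau_l+O(\tau_i^2).
\]
The main term equals $\tau_i$ if $l=l'$. It is at most $-0.8\,\tau_i$ if $l<l'$, and it lies in $[1.9\,\tau_i,2\tau_i]$ if $l>l'$.

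Let $j-i$ be odd. If one of the sites is a pump site, projection onto $\bone$ shows that the distance is at least $20\sqrt n+1/\sqrt n$. For two tracer sites, $|c_i-c_j|/\sqrt n-20=\tau_i+\tau_j$. This equals $1.1\,\tau_i$ if $j=i+1$, and lies in $[\tau_i,1.001\,\tau_i]$ otherwise.
\end{proof}

Near the tracer site of level $j$ we use the variables
\[
\xi=k_j(x-c_j),\qquad\eta=k_jv,\qquad\text{and the region}\qquad\cB_j=\{|\xi|\leq\la_j^3,\ |\eta|\leq\la_j^3\}.
\]
Fix $J>j_0$. We consider \eqref{e:char} with the kernel $\phi^J$. The active part consists of the pumps of levels $j_0,\dots,J$ and of tracers for the same levels.

\begin{lemma}\label{l:apriori}
Suppose that the tracers of each level $j$ have mass $M_j$ and start in $\{|\xi|\leq1,\ |\eta|\leq5\la_j\}$. Then for $t\leq1/2$ all agents of level $j$ stay within $3\la_j^{-2}$ of their sites. On $\cB_j$ we have $|\Psi|\leq\la^*/k$, and the characteristic system takes the form
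\begin{equation}\label{e:tracer}
\dot\xi=\eta,\qquad\dot\eta=\la^2\beta_j(t)g(\xi)+E_j(t,\xi,\eta),\qquad\int_0^{1/2}\|E_j(t)\|_{C^1(\cB_j)}\,dt\lesssim\la^{-10}.
\end{equation}
Every characteristic starting in the set above satisfies $|\xi|+|\eta|\lesssim\la^2$.
\end{lemma}

\begin{proof}
We use a continuity argument. Suppose that up to some time, for each $j$, the tracers are in $\cB_j$, and the pump is within $\la_j^{-3/2}$ of its sites and has speeds at most $1$. Let $f_j^{\rm P}$ and $f_j^{\rm T}$ be the distributions of the pump and of the tracers, and let $U_j$ be the mean velocity of the tracers. By Lemma \ref{l:geom},
\begin{equation}\label{e:fields}
\begin{aligned}
\Psi&=\psi_j*\bar f_j^{\rm T}&&\text{near }c_{j,\alpha},\\
\Psi&=\psi_j*\bar f_j^{\rm P}+\gamma_j\,(1,U_{j+1})+\la_{j-1}^{-2}M_{j-1}\,(1,U_{j-1})&&\text{near }c_j.
\end{aligned}
\end{equation}
Here $\gamma_j=\la_j^{-2}M_{j+1}$, and terms that refer to absent levels are omitted.

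The first line shows that the acceleration of the pump is $O(M)$. So its positions and velocities differ from free motion by $O(M)$. By the second line and the bounds on $\n^l\psi_j$, the function $k\Psi(t,c_j+\xi/k)$ differs from $\Phi(t,\xi)$ by $O(k^2M)$ in $C^1$. By \eqref{e:pump}, its $C^1$ norm is then at most $\la^*$. Since $Q$ is smooth and vanishes to second order at the origin, $kQ$ is $O(\la^*/k)$ in $C^1(\cB_j)$. Together with \eqref{e:pump} this proves \eqref{e:tracer}. Integration of \eqref{e:tracer} gives $|\xi|+|\eta|\lesssim\la^2$. All the assumed bounds are thus strictly improved.
\end{proof}

\subsection{Choice of the tracers}
We want every tracer to receive each kick close to the lattice $2\pi\Z^n$, where $\n g$ is close to $\Pi$. Call a \emph{cell} a closed ball of radius $r$ centered at a point of this lattice. Put $s_i=t_i-\la^{-20}$ and $D_j=\{|\xi|\leq1,\ |\eta|\leq4\la_j\}$.

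\begin{lemma}\label{l:good}
For the system \eqref{e:tracer}, consider the initial points in $D_j$ for which $\xi(s_i)$ lies in a cell for all $i=1,\dots,m$. They form a set of $(\xi,\eta)$-measure at least $1/\la$.
\end{lemma}

\begin{proof}
Let $\Delta=s_{i+1}-s_i=1/((m+1)\la)$, and let $o(1)$ refer to $j\to\infty$. Along a characteristic from $D_j$ the linearized equation is
\[
\ddot\zeta=\la^2\beta_j\n g(\xi)\zeta+\n E_j\cdot(\zeta,\dot\zeta).
\]
Suppose that at time $s_i$ the point $\xi$ is in a cell, $|\zeta|=1$ and $|\dot\zeta|\leq\la^{3/2}$. The kick ends within time $2\la^{-20}$. During it $|\dot\zeta|\lesssim\la^2$, so $\xi$ and $\zeta$ change by $O(\la^{-18})$. The term with $E_j$ changes $\dot\zeta$ by $O(\la^{-8})$ over $[s_i,s_{i+1}]$. Therefore
\begin{equation}\label{e:cone}
\dot\zeta(s_{i+1})=\la^2\big(\Pi\zeta(s_i)+o(1)\big),\qquad\zeta(s_{i+1})=\Delta\la^2\big(\Pi\zeta(s_i)+o(1)\big).
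\end{equation}

Fix $\xi(0)\in B_1$ and let $\eta(0)$ vary in $B_{4\la}$. A \emph{sheet} at time $s_i$ is a family of these characteristics whose states at that time form a $C^1$ graph $\eta=S(\xi)$ over a whole cell, with $|\n S|\leq\la^{3/2}$.

There are no kicks before $s_1$. So the map $\eta(0)\mapsto\xi(s_1)$ has derivative $s_1(\mathrm{Id}+o(1))$ and sends $0$ to $\xi(0)+o(1)$. Since $s_1\geq1/\la$, its image contains the cell at the origin. Over this cell the states form a graph of slope at most $2\la$, which is a sheet.

On a sheet at time $s_i$, the map $\xi(s_i)\mapsto\xi(s_{i+1})$ has derivative $\Delta\la^2(\Pi+o(1))$, by \eqref{e:cone}. It is therefore injective, and its image contains a ball of radius $\Delta\la^2r/2\gg1$. This ball contains $\gtrsim(\la r)^n$ cells. By \eqref{e:cone} the new slope is at most $2/\Delta$, so each of these cells carries a sheet at time $s_{i+1}$.

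At time $s_m$ we thus have $\gtrsim(\la r)^{n(m-1)}$ disjoint sheets. Each comes from a set of $\eta(0)$ of measure $\gtrsim r^n\la^{-n(m-1)}$. Integrating in $\xi(0)$ we get total measure $\gtrsim r^{nm}=j^{-2nm}$, which exceeds $10^{-j}$ for large $j$.
\end{proof}

This set depends on the tracers themselves, through $E_j$. We remove the dependence by a fixed point argument.

\begin{lemma}\label{l:fix}
There are initial tracer densities $0\leq\nu_j\leq1$, $j_0\leq j\leq J$, of mass $M_j$ and supported in $D_j$, such that in the resulting solution every tracer of level $j$ satisfies
\begin{equation}\label{e:good}
\dist(\xi(t),2\pi\Z^n)\leq3r_j\qquad\text{for all }t\in\supp\beta_j .
\end{equation}
\end{lemma}

\begin{proof}
The tuples $\nu=(\nu_j)$ with the stated bounds, masses and supports form a non-empty convex weak$^*$ compact subset of $L^\infty$. Let $0\leq\Xi_j\leq1$ be a continuous function of $\xi$ which equals $1$ on the cells and vanishes at distance $\geq2r_j$ from $2\pi\Z^n$. Given $\nu$, solve \eqref{e:char} and define, on initial points,
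\[
G_j=1_{D_j}\prod_{i=1}^m\Xi_j(\xi(s_i)).
\]
By Lemma \ref{l:good} and \eqref{e:par}, $\int G_j\,dx\,dv\geq k^{-2n}\la^{-1}\geq M_j$. So $\nu\mapsto(M_jG_j/\int G_j)_j$ maps our set to itself. This map is continuous, because weak$^*$ convergence of the data implies uniform convergence of the flows (Remark \ref{r:smooth}). The Schauder-Tychonoff theorem gives a fixed point. Its tracers are within $2r_j$ of the lattice at the times $s_i$, and $\xi$ changes by $O(\la^{-18})$ during a kick.
\end{proof}

\subsection{Amplification}
We call the solution of Lemma \ref{l:fix} the \emph{base solution}. The \emph{perturbed solution} is obtained by adding $\theta\bone$, $\theta>0$, to the initial velocity of every tracer, and $-\theta\bone$ in the mirror image. We will see that their difference is governed by the scalar system
\begin{equation}\label{e:model}
\ddot y_j=\la_j^2\beta_jy_j+\kappa\gamma_j\dot y_{j+1},\qquad y_j(0)=0,\quad\dot y_j(0)=\theta,\qquad j_0\leq j\leq J,
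\end{equation}
where $y_{J+1}\equiv0$. All $y_j$ and $\dot y_j$ are non-negative and non-decreasing, and $y_j\leq\dot y_j/2$. Put $Y_j=\dot y_j(1/2)$, and recall that $\gamma_j\asymp\la_j^{2-m}$.

\begin{lemma}\label{l:model}
For all $j$ we have $Y_j\asymp\la_j^m\dot y_j(1/\la_j)$. For $j<J$ we have $Y_j\asymp\la_jY_{j+1}$, and $\dot y_j\lesssim\la_j\dot y_{j+1}$ on $[0,1/2]$.
\end{lemma}

\begin{proof}
Put $A_j=\theta+\la_j^{1-m}Y_{j+1}$. We show by descending induction that
\begin{equation}\label{e:ind}
\dot y_j(1/\la_j)\asymp A_j,\qquad Y_j\asymp\la_j^mA_j,\qquad\dot y_j\geq Y_j/2\ \text{ on }[2/\la_j,1/2].
\end{equation}
Only the last property of level $j+1$ will be used, so the constants do not accumulate. That property is trivial for $y_{J+1}$.

By the hypothesis, $Y_{j+1}/2\leq\dot y_{j+1}\leq Y_{j+1}$ for $t\geq1/(5\la)$. Hence $\dot y_j\asymp A_j$ and $y_j\asymp A_j/\la$ on $[1/\la,s_1]$. Over $[1/\la,2/\la]$ the last term in \eqref{e:model} has integral $O(A_j)$.

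Suppose that $\dot y_j\asymp A$ and $y_j\asymp A/\la$ just before a kick, with $A\geq A_j$. During the kick $y_j$ changes by a factor $1+O(\la^{-18})$, so after it $\dot y_j\asymp\la A$. The next kick comes after a time $\asymp1/\la$, and by then $y_j\asymp A$. Thus each kick replaces $A$ by $\la A$, and $\dot y_j(2/\la)\asymp\la^mA_j$. After time $2/\la$ the function $\dot y_j$ grows only by $O(\gamma_jY_{j+1})=O(\la A_j)$. This proves \eqref{e:ind}.

Let $j<J$. Then $Y_{j+1}\gtrsim\la_j^m\theta$, so $A_j\asymp\la_j^{1-m}Y_{j+1}$ and $Y_j\asymp\la_jY_{j+1}$. For $t\leq1/\la_j$ we have $\dot y_j\leq\theta+\dot y_{j+1}\leq2\dot y_{j+1}$. For later times, $\dot y_j\leq Y_j\lesssim\la_jY_{j+1}\leq2\la_j\dot y_{j+1}$.
\end{proof}

Given $0<\vartheta\leq1$, we use linearity to choose $\theta$ so that $Y_{j_0}=\vartheta k_{j_0}^{-2}$. Since $k_{j+1}/k_j$ is a constant and $j_0$ is large, Lemma \ref{l:model} shows that $k_j^2Y_j$ decreases with $j$. Thus
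\begin{equation}\label{e:small}
\theta\leq Y_j\leq k_j^{-2},\qquad j_0\leq j\leq J.
\end{equation}
In particular $\theta\to0$ as $J\to\infty$, and Lemma \ref{l:apriori} applies to the perturbed solution. Let $(\delta X,\delta V)$ denote the perturbed state of an agent minus its state in the base solution.

\begin{lemma}\label{l:amp}
Every tracer of level $j$ satisfies $|\delta V-\dot y_j\bone|_\infty\leq\dot y_j/2$ on $[0,1/2]$.
\end{lemma}

\begin{proof}
In this proof $|\cdot|$ is the maximum norm on $\R^n$. Suppose that on some interval $[0,t^*]$ we have $|\delta V|\leq2\dot y_j$ for the tracers of every level $j$. This holds for small $t^*$. Since $\dot y_j\geq\theta>0$, by continuity it is enough to prove the claim on such an interval.

{\sc Step 1}: \emph{the difference of the forces.} For the tracers, $|\delta X|\leq2y_j\leq\dot y_j$. For an agent of the pump, the first line of \eqref{e:fields} gives
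\[
|\delta\dot V|\lesssim kM(|\delta X|+|\delta V|+\dot y_j).
\]
Its initial difference is zero, so $|\delta X|+|\delta V|\lesssim kM\dot y_j$. Also $|\delta U_{j-1}|\leq2\dot y_{j-1}\lesssim\la\dot y_j$, by Lemma \ref{l:model}. By the second line of \eqref{e:fields}, the two fields differ on $\cB_j$ by
\[
\delta\Psi=(0,\gamma_j\,\delta U_{j+1})+O(k^2M\dot y_j).
\]
The resulting change of $Q$ is at most $\la^*k^{-1}|\delta\Psi|$, because $|\Psi|+|v|\leq\la^*/k$ there for both solutions.

Next we compare the force of the base solution at the two states of a tracer, using \eqref{e:tracer}. By \eqref{e:small} the two values of $\xi$ differ by at most $1/k$. By \eqref{e:good}, $\n g=\Pi+O(r^2)$ on the segment between them whenever $\beta_j\neq0$. Altogether,
\begin{equation}\label{e:diff}
\delta\dot V=\la^2\beta_j\big(\Pi+O(r^2)\big)\delta X+\kappa\gamma_j\big(\delta U_{j+1}+O(\la^{-10}\dot y_{j+1})\big)+O\big((\|E_j\|_{C^1}+k^2M)\,\dot y_j\big).
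\end{equation}

{\sc Step 2}: \emph{comparison with the scalar system.} We prove by descending induction that $|\delta V-\dot y_j\bone|\leq\omega_j\dot y_j$, with $\omega_{J+1}=0$ and $\omega_j\leq\omega_{j+1}+Cj^{-3}$. Put $P=\delta X-y_j\bone$, so that $P(0)=\dot P(0)=0$. Subtract \eqref{e:model} from \eqref{e:diff} and use $\Pi\bone=\bone$:
\[
|\ddot P|\leq\la^2\beta_j|P|+(\omega_{j+1}+C\la^{-10})\kappa\gamma_j\dot y_{j+1}+e(t)\dot y_j,
\qquad
e=C\Big(r^2\frac{\la^2\beta_jy_j}{\dot y_j}+\|E_j\|_{C^1}+k^2M\Big).
\]
We have $\la^2\beta_jy_j\leq\ddot y_j$, and $\beta_j$ is supported in $[1/\la,2/\la]$. So by Lemma \ref{l:model},
\[
\int_0^{1/2}e\,dt\lesssim r^2\log\frac{Y_j}{\dot y_j(1/\la)}+\la^{-10}\lesssim j^{-3}.
\]
Let $\Omega(t)=\omega_{j+1}+C\la^{-10}+\int_0^te\,d\tau$. Then
\[
\frac d{dt}(\Omega y_j)\geq\Omega\dot y_j,\qquad\frac d{dt}(\Omega\dot y_j)\geq\la^2\beta_j\,\Omega y_j+\Omega(0)\kappa\gamma_j\dot y_{j+1}+e\dot y_j .
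\]
The pair $(|P|,|\dot P|)$ satisfies the reverse inequalities and starts from zero. The coefficients of this linear system are non-negative, so the comparison principle gives $|\dot P|\leq\Omega\dot y_j$. This completes the induction, with $\omega_j=\Omega(1/2)$. Finally, $\omega_j\leq C\sum_{l\geq j_0}l^{-3}\leq1/2$ for large $j_0$.
\end{proof}

\subsection{Obtaining distinct weak solutions}

\begin{proof}[Proof of Theorem \ref{t:non}]
We return to the original variables. Let $f^{J,0}$ be the base solution. For $\vartheta=4^{-l}$, $l\geq0$, let $f^{J,\vartheta}$ be the perturbed solution. These are global solutions of \eqref{e:VA} with the smooth kernel $\phi^J$.

Their data have uniformly bounded supports. They are also uniformly bounded in $L^p$: the tracer densities are at most $1$ and have disjoint supports, the norms of the pumps are summable, and the central part is bounded. By Remark \ref{r:smooth} both bounds persist on every $[0,T]$. By Remark \ref{r:comp} and a diagonal argument, there is one sequence $J\to\infty$ along which each $f^{J,\vartheta}$ converges to a global $L^p$-solution $f^\vartheta$ with kernel $\phi$. By \eqref{e:small},
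\[
W_1(f^{J,\vartheta}(0),f^{J,0}(0))\lesssim k_J^{-2}.
\]
So all the $f^\vartheta$, including $f^0$, have the same datum $f_0$.

By Lemma \ref{l:apriori} there is a continuous function $\zeta(x)$, independent of $J$ and $\vartheta$, which up to time $\log2$ equals $1$ on the tracers of level $j_0$ in the active part and $0$ on all other agents. At time $\log2$ the original velocities are half of the rescaled ones. So Lemma \ref{l:amp} gives, for every $J$ and hence in the limit,
\[
\frac14\,\vartheta M_{j_0}k_{j_0}^{-2}\leq\iint\zeta(x)\,v_1\,(f^\vartheta-f^0)(\log2,x,v)\,dx\,dv\leq\frac34\,\vartheta M_{j_0}k_{j_0}^{-2}.
\]
For different $\vartheta=4^{-l}$ these intervals are disjoint. This proves (i).

For (ii), fix $J$ and $\vartheta\in\{0,1\}$. Approximate $f^{J,\vartheta}(0)$ in $W_\infty$ by empirical measures, and evolve them with the kernel $\phi^J$. By Remark \ref{r:smooth} they approximate $f^{J,\vartheta}$ in $W_\infty$, uniformly on $[0,\log2]$. If the approximation is close enough, Lemmas \ref{l:geom} and \ref{l:apriori}, together with the separation of the three parts in Section \ref{s:red}, show that $\phi=\phi^J$ at all differences of positions of the agents. So on $[0,\log2]$ these are empirical solutions for $\phi$, and they extend globally by Peano's theorem. Let $J\to\infty$ along the chosen sequence, let the approximation error tend to zero, and alternate between $\vartheta=0$ and $\vartheta=1$. The data converge to $f_0$. At time $\log2$ the sequence has the two distinct limit points $f^0(\log2)$ and $f^1(\log2)$.
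\end{proof}

\end{document}
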